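\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bo}{\mathbf{0}}

\begin{document}
\title[Liu's expansion theorem]
{A short proof of Liu's expansion theorem for the Hahn polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu proved that a function analytic at the origin of $\mathbb{C}^{2k}$ is a series
in products of homogeneous Hahn polynomials exactly when it solves a certain system
of $q$-partial differential equations. We obtain the expansion by subtracting the
expected series and looking at a lowest term of the remainder. No recurrence is
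solved, and there is no induction on $k$. The same argument gives other expansion
theorems of this kind.
\end{abstract}
\maketitle

\section{Introduction}
An analytic solution of the partial differential equation $f_x=\alpha f_y$ depends
only on $\alpha x+y$. This familiar fact can be proved without computing any Taylor
coefficient. We begin with that proof, because it is the model for everything below.

\begin{prop}\label{classical}
Let $f(x,y)$ be analytic at $(0,0)\in\mathbb{C}^2$, and suppose that $f_x=\alpha f_y$.
Then $f(x,y)=f(0,\alpha x+y)$ near the origin.
\end{prop}
\begin{proof}
The difference $g=f(x,y)-f(0,\alpha x+y)$ is a solution which vanishes at $x=0$.
If $g\ne0$, let $x^d$ be the highest power of $x$ dividing it, so that $d\ge1$.
Then $x^d$ divides $\alpha g_y$ but does not divide $g_x$, a contradiction.
\end{proof}

Liu \cite{LiuHahn} found a $q$-extension of this proposition to any number of pairs
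of variables, and used it to derive generating functions and $q$-beta integrals.
To state it, we fix a complex number $q$ with $|q|<1$ and write
\[
(a;q)_n=\prod_{i=0}^{n-1}(1-aq^i),\qquad
{n\brack r}_q=\frac{(q;q)_n}{(q;q)_r(q;q)_{n-r}}.
\]

\begin{defn}
The $q$-shift $\eta_x$ replaces $x$ by $qx$ and leaves all other variables alone.
The $q$-partial derivative in $x$ is
\[
\partial_{q,x}\{f\}=\frac{f-\eta_x\{f\}}{x}.
\]
For analytic $f$, the removable singularity at $x=0$ is filled in by continuity.
\end{defn}

The next polynomials are the homogeneous form of those studied by Hahn \cite{Hahn}
and by Al-Salam and Carlitz \cite{SalamCarlitz}.

\begin{defn}
For $\alpha\in\mathbb{C}$, the homogeneous Hahn polynomial of degree $n$ is
\[
\Phi_n^{(\alpha)}(x,y|q)=\sum_{r=0}^n{n\brack r}_q(\alpha;q)_r\,x^ry^{n-r}.
\]
\end{defn}

Bold letters denote $k$-tuples, and indices are nonnegative integers. Thus
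$\bx=(x_1,\ldots,x_k)$ and $\bx^{\br}=x_1^{r_1}\cdots x_k^{r_k}$. We call
$r_1+\cdots+r_k$ the \emph{$\bx$-degree} of the monomial $\bx^{\br}\by^{\bs}$.
Given arbitrary complex numbers $\alpha_1,\ldots,\alpha_k$, we put
\[
P_{\bn}(\bx,\by)=\Phi_{n_1}^{(\alpha_1)}(x_1,y_1|q)\cdots
\Phi_{n_k}^{(\alpha_k)}(x_k,y_k|q).
\]
Our purpose is to give a simple proof of the following theorem
\cite[Theorem~1.8]{LiuHahn}.

\begin{thm}[Liu]\label{main}
Let $f(\bx,\by)$ be analytic at the origin of $\mathbb{C}^{2k}$. There are constants
$\lambda_{\bn}$ such that
\begin{equation}\label{expansion}
f=\sum_{\bn}\lambda_{\bn}P_{\bn}
\end{equation}
near the origin if and only if, near the origin,
\begin{equation}\label{system}
\partial_{q,x_j}\{f\}=\partial_{q,y_j}(1-\alpha_j\eta_{x_j})\{f\},
\qquad j=1,\ldots,k.
\end{equation}
\end{thm}

\begin{rem}
The theorem does not depend on the sense in which \eqref{expansion} converges.
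To deduce \eqref{system} we use only pointwise convergence, in any fixed order or as
an iterated sum. From \eqref{system} we obtain absolute and locally uniform
convergence, on every open polydisc centred at the origin in which $f$ is analytic.
\end{rem}

The case $\alpha_1=\cdots=\alpha_k=0$, that of the Rogers--Szeg\H{o} polynomials,
appeared in \cite{LiuRS}. In \cite{LiuHahn} the expansion is reached in three stages.
For $k=1$, a recurrence for the coefficients is solved and the resulting double series
is rearranged. For larger $k$, the coefficients of the expansion in $(x_1,y_1)$ are
shown to be analytic in the other variables and to inherit the other equations.
An induction on $k$ then finishes the proof.

The simplest earlier proof known to us is the one given by Liu in
\cite[Section~2]{LiuSystem} for a two-parameter family. There the first stage is
shortened by rescaling the Taylor coefficients, which presupposes that no
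$(\alpha;q)_r$ vanishes, and the other two stages remain. Bao and Yang \cite{BaoYang}
go through the same three stages for the $q$-Laguerre and little $q$-Jacobi polynomials.

We replace all three stages by the argument of Proposition~\ref{classical}, which
treats every $k$ and all $\alpha_j$ at once. The device itself is classical: it is the
uniqueness of power series solutions in the Cauchy--Kovalevskaya theorem. Two other
ingredients come from \cite{LiuHahn}. One is the idea of reading off $\lambda_{\bn}$ at
$\bx=\bo$. The other is the fact that the Hahn polynomials solve the equation
\cite[Proposition~1.6]{LiuHahn}. We prove this fact again, and it is the only
calculation we need.

Section~2 contains the whole proof of Theorem~\ref{main}. In Section~3 we apply the
same argument to other families of polynomials.

\section{The proof of Theorem~\ref{main}}
The one result that we quote is Taylor's theorem in several complex variables
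(see \cite[Theorem~2.2.6]{Hormander}).

\begin{prop}\label{taylor}
A function analytic in an open polydisc centred at the origin is there the sum of a
unique power series. The convergence is normal, that is, on each compact subset the
maximum moduli of the terms have a finite sum.
\end{prop}

By their definitions, $\eta_x$ and $\partial_{q,x}$ act on a convergent power series
term by term, through $x^r\mapsto q^rx^r$ and $x^r\mapsto(1-q^r)x^{r-1}$. We let them
act on formal power series by the same rules, and we identify an analytic function
with its Taylor series.

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{The expansion implies the equations.} We have
\[
\frac{\Phi_n^{(\alpha)}(x,y|q)}{(q;q)_n}
=\sum_{r+s=n}(\alpha;q)_r\,\frac{x^r}{(q;q)_r}\,\frac{y^s}{(q;q)_s}.
\]
The operator $\partial_{q,x}$ lowers the index of $x^r/(q;q)_r$ by one, giving zero
if $r=0$, and $\partial_{q,y}$ does the same to $y^s/(q;q)_s$. The operator
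$1-\alpha\eta_x$ turns the coefficient $(\alpha;q)_r$ into $(\alpha;q)_{r+1}$. Hence
$\partial_{q,x}$ and $\partial_{q,y}(1-\alpha\eta_x)$ both send this sum to
\[
\sum_{r+s=n-1}(\alpha;q)_{r+1}\,\frac{x^r}{(q;q)_r}\,\frac{y^s}{(q;q)_s}.
\]
Since the operators in the $j$th equation affect only $x_j$ and $y_j$, every $P_{\bn}$
solves \eqref{system}. At a point with $x_jy_j\ne0$, that equation is a linear relation
among four values of the function, so it passes to any sum \eqref{expansion} which
converges pointwise in a polydisc centred at the origin. As $f$ is analytic, the
equation extends to $x_jy_j=0$ by continuity.

\medskip
\emph{The equations imply the expansion.} Let $f$ solve \eqref{system}, and define
$\lambda_{\bn}$ by $f(\bo,\by)=\sum_{\bn}\lambda_{\bn}\by^{\bn}$. A monomial
$\bx^{\br}\by^{\bs}$ can occur in $P_{\bn}$ only for $\bn=\br+\bs$, so
\[
g=f-\sum_{\bn}\lambda_{\bn}P_{\bn}
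\]
is a well-defined formal power series. It solves \eqref{system}, because $f$ and the
$P_{\bn}$ do, and it has no term of $\bx$-degree zero, because
$P_{\bn}(\bo,\by)=\by^{\bn}$.

Suppose that $g\ne0$. Take a nonzero term $c\,\bx^{\br}\by^{\bs}$ of $g$ whose
$\bx$-degree $d$ is least, and an index $j$ with $r_j\ge1$. Then
$\partial_{q,x_j}\{g\}$ contains the nonzero term
$c(1-q^{r_j})\bx^{\br}\by^{\bs}/x_j$, of $\bx$-degree $d-1$. But every term of
$\partial_{q,y_j}(1-\alpha_j\eta_{x_j})\{g\}$ has $\bx$-degree at least $d$, since this
operator changes no exponent of $\bx$. This contradicts \eqref{system}.

Thus $g=0$. In other words, $\sum_{\bn}\lambda_{\bn}P_{\bn}$ is the Taylor series of
$f$, with its terms collected into the finite groups $\br+\bs=\bn$. By
Proposition~\ref{taylor}, it converges normally to $f$ on every open polydisc centred
at the origin in which $f$ is analytic.
\end{proof}

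\section{Some other expansion theorems}
The second half of the proof makes no use of the coefficients of the Hahn polynomials,
so it applies to other families as it stands. For $j=1,\ldots,k$, let $A_j$ and $B_j$
act on formal power series term by term, through
\[
A_j\{\bx^{\br}\by^{\bs}\}=a_j(r_j,s_j)\frac{\bx^{\br}\by^{\bs}}{x_j},\qquad
B_j\{\bx^{\br}\by^{\bs}\}=b_j(r_j,s_j)\frac{\bx^{\br}\by^{\bs}}{y_j},
\]
where $a_j(r,s)$ and $b_j(r,s)$ are complex numbers with $a_j(0,s)=b_j(r,0)=0$.

\begin{prop}\label{general}
Assume that $a_j(r,s)\ne0$ whenever $r\ge1$. For each $j$ and each $n\ge0$, let
$p_{j,n}(x_j,y_j)$ be a homogeneous polynomial of degree $n$ such that
\[
A_j\{p_{j,n}\}=B_j\{p_{j,n}\}\qquad\text{and}\qquad p_{j,n}(0,1)\ne0.
\]
If $f$ is analytic at the origin and $A_j\{f\}=B_j\{f\}$ for all $j$, then near the
origin $f$ is the sum of a normally convergent series in the products
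$p_{1,n_1}\cdots p_{k,n_k}$.
\end{prop}
\begin{proof}
Rescale so that $p_{j,n}(0,1)=1$. The product indexed by $\bn$ then solves the system,
equals $\by^{\bn}$ at $\bx=\bo$, and contains only monomials with $\br+\bs=\bn$.
Form $g$ as in Section~2, with these products in place of the $P_{\bn}$. If $g\ne0$,
choose $d$ and $j$ as before. Then $A_j\{g\}$ has a nonzero term of $\bx$-degree $d-1$
and $B_j\{g\}$ has none, a contradiction. So $g=0$, and Proposition~\ref{taylor}
gives the convergence.
\end{proof}

For a first example, it is shown in \cite[Proposition~1.5]{LiuSystem} that the
polynomials
\[
\Phi_n^{(\alpha,\beta)}(x,y|q)
=\sum_{r=0}^n{n\brack r}_q(\alpha;q)_r(\beta;q)_{n-r}\,x^ry^{n-r}
\]
solve $\partial_{q,x}(1-\beta\eta_y)\{f\}=\partial_{q,y}(1-\alpha\eta_x)\{f\}$. Here
$a(r,s)=(1-q^r)(1-\beta q^s)$ and $\Phi_n^{(\alpha,\beta)}(0,1|q)=(\beta;q)_n$.
Proposition~\ref{general} therefore gives the expansion in
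\cite[Theorem~1.7]{LiuSystem}, provided that each parameter $\beta$ satisfies
$\beta q^s\ne1$ for all $s\ge0$.

For a second example, let $q\ne0$ and $\alpha q^r\ne1$ for all $r\ge1$. By
\cite[Proposition~4.1]{BaoYang}, the homogeneous little $q$-Jacobi polynomials
\[
p_n^{(\alpha,\beta)}(x,y)=\sum_{r=0}^n q^{r(r+1-2n)/2}{n\brack r}_q
\frac{(\alpha\beta q^{n+1};q)_r}{(\alpha q;q)_r}(-x)^ry^{n-r}
\]
solve
\[
\partial_{q,x}(1-\alpha\eta_x)\{f\}
=-q\,\partial_{q,y}(\eta_y^{-1}-q\alpha\beta\eta_x^2)\{f\}.
\]
Here $a(r,s)=(1-q^r)(1-\alpha q^r)$ and $p_n^{(\alpha,\beta)}(0,1)=1$, so
Proposition~\ref{general} gives the expansion in \cite[Theorem~4.2]{BaoYang}.

\end{document}
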